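# A short proof of Warshall's theorem on soluble groups that are not almost convex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Warshall proved that $K\rtimes\mathbb Z$ is not almost convex for any finite generating set if the nonzero module $K$ has a finite strongly $t$-logarithmic $t$-generating set. We prove this in about a page, starting from the definitions. Earlier proofs need a word-length estimate that is exact up to an additive constant. We show that any sublinear error is harmless. The same argument applies to every finitely generated group $K\rtimes\mathbb Z$, with $K$ abelian, that is not virtually nilpotent. It also recovers Warshall's results on unbounded dead-end depth.

## 1. Results and earlier work

Let $S=S^{-1}$ be a finite generating set of a group $G$. Write $|g|$ for word length, $d(g,g')=|g^{-1}g'|$ for distance, and $B(r)$ for the closed ball of radius $r$ about $1$ in the Cayley graph.

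The pair $(G,S)$ is *almost convex* if for every $k$ there is $N(k)$ such that, for all $r$, any two elements of $B(r)$ at distance at most $k$ are joined in $B(r)$ by a path of length at most $N(k)$. Cannon [C] introduced this property and showed that the case $k=2$ implies the others. We use only the case $k=3$, and only the vertices of the connecting paths. So from now on a path *lies in* a set if its vertices do.

Let $K$ be an abelian group with an automorphism $T$, and let $G=K\rtimes\langle t\rangle$, where $tkt^{-1}=Tk$. The opposite convention replaces $T$ by $T^{-1}$ and does not affect the theorems below. The main theorem of [W1] is the following. Its hypothesis is recalled in Section 3.

**Theorem A** ([W1, Theorem 2.4]). *If $K\ne0$ has a finite strongly $t$-logarithmic $t$-generating set, then $G$ is not almost convex with respect to any finite generating set.*

We also prove Warshall's application to concrete groups, in a stronger form.

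**Theorem B.** *Suppose that $G$ is finitely generated and that one of the following holds:*

1. *$K\neq0$ is torsion-free of finite rank, and $T$ has no eigenvalue of modulus $1$ on $K\otimes\mathbb C$;*
2. *$G$ is not virtually nilpotent.*

*Then $G$ is not almost convex with respect to any finite generating set.*

The *depth* of $g$ is the distance from $g$ to the nearest element of greater length.

**Theorem C.** *If $K\ne0$ has a finite strongly $t$-logarithmic $t$-generating set $A$, then $G$ has unbounded depth with respect to $A\cup tA$. The groups in Theorem B(1) have unbounded depth with respect to some finite generating set.*

The first statement of Theorem C is [W1, Theorem 2.3]. Theorems B(1) and C together contain [W1, Corollary 6.9], which assumes in addition a lattice $L$ with $TL\subseteq L$ and $\bigcup_iT^iL=K$. We do not treat the separate bounded-depth result [W1, Theorem 2.5].

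**Earlier proofs.** Cannon, Floyd, Grayson and Thurston [CFGT] showed that cocompact lattices in Sol are not almost convex. Miller and Shapiro [MS] adapted their argument to the soluble Baumslag–Solitar groups, and [W1] follows the same plan. The simplest proof of Theorem A that I know of is Warshall's later one [W2], which uses "pairs of valuations". For the groups of [W1, Corollary 6.9], that proof still relies on the long Section 6 of [W1].

The proofs in [MS, W1, W2] test almost convexity on two points a bounded distance apart. They therefore need a lower bound for word length with bounded additive error. This is their technical core: see [MS, Lemma 1], [W1, Lemma 4.1 and Corollary 4.2], and [W2, Lemma 1 and Proposition 2]. It requires counting the visits of a path to each height and summing their contributions without logarithmic loss.

**What is new.** We keep the test elements of those papers and remove the need for that estimate. Pushing a path $j$ levels into a ball may lengthen it exponentially, but moves it only $O(j)$. We can therefore take the test points linearly far apart and ignore every sublinear error. With a logarithmic error allowed, the required estimate is a direct instance of the hypothesis of Theorem A.

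For Theorem B, the required estimate is the triangle inequality in a field. This bypasses Section 6 of [W1], since no strongly $t$-logarithmic set has to be constructed. I have not found Theorem B(2) in the literature in this generality. Besides the cases in [CFGT, MS, W1, W2], it was known for groups that are not finitely presented [C].

No result of [CFGT, MS, W1, W2] is used below.

## 2. The geometric argument

The first lemma is the familiar procedure of pushing a path into a ball, which goes back to [C]. We record how far the path moves.

**Lemma 1.** *Let $(G,S)$ be almost convex, let $N=N(3)$, and let $r,j\ge0$ be integers. Let $\gamma$ be a path in $B(r+j)$ with endpoints in $B(r)$. Then these endpoints are joined by a path in $B(r)$ that lies within distance $(N+1)j$ of $\gamma$.*

*Proof.* By induction it suffices to treat $j=1$. Replace each vertex of $\gamma$ outside $B(r)$ by a neighbour in $B(r)$. Consecutive vertices are now at distance at most $3$. Join them in $B(r)$ by paths of length at most $N$. ∎

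Now let $G$ be any group with a finite generating set $S=S^{-1}$. Let $h\colon G\to\mathbb R$ be a homomorphism, called *height*, and let $s\in S$ satisfy $h(s)=\max_S h=1$. Height then changes by at most $1$ along each edge. Let $a\in\ker h$ commute with its conjugates by powers of $s$, and put
$$g_n=s^nas^{-2n}as^n=s^{-n}as^{2n}as^{-n}.$$
Consider the following condition.

> **(R)** There are numbers $\varepsilon_n\ge0$ with $\varepsilon_n=o(n)$ such that, for large $n$, every path of length at most $5n$ from $1$ to $g_n$ has a vertex of height at least $n-\varepsilon_n$ and a vertex of height at most $-(n-\varepsilon_n)$.

**Proposition 2.** *If (R) holds, then $(G,S)$ is not almost convex.*

*Proof.* Using the first expression for $g_n$ when $i\le0$ and the second when $i\geq0$, we get
$$|g_ns^i|\le 4n+2|a|-|i|\qquad\text{for } |i|\le n. \tag{1}$$

On the other hand, for large $n$ and any $v\in G$,
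$$|h(v)|\le1\ \text{ and }\ d(v,g_n)<n-\varepsilon_n\quad\Longrightarrow\quad |v|\ge4(n-\varepsilon_n)-1. \tag{2}$$
To see this, we may assume $|v|\le4n$. Then (R) applies to a geodesic from $1$ to $v$ followed by a geodesic from $v$ to $g_n$. Since $h(g_n)=0$, we have $|h|<n-\varepsilon_n$ along the second geodesic. So both vertices given by (R) lie on the first. They cut it into three pieces, of lengths at least $n-\varepsilon_n$, $2(n-\varepsilon_n)$ and $n-\varepsilon_n-1$. This proves (2).

Suppose that $(G,S)$ is almost convex, and let $N=N(3)$, a positive integer. For a large integer $j$, put
$$n=(N+3)j,\qquad r=4n+2|a|-j.$$
By (1), the path $(g_ns^i)_{-j\le i\le j}$ lies in $B(r+j)$ and has its endpoints in $B(r)$. By Lemma 1, these endpoints are joined by a path in $B(r)$ that stays within distance $(N+1)j+j=n-j$ of $g_n$.

This path runs from height $-j$ to height $j$, so it has a vertex $v$ with $|h(v)|\le1$. Since $\varepsilon_n=o(j)$, we may apply (2) to $v$ when $j$ is large. We obtain
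$$4n-4\varepsilon_n-1\le|v|\le4n+2|a|-j.$$
Thus $j\le4\varepsilon_n+2|a|+1=o(j)$, a contradiction. ∎

## 3. Proof of Theorem A

### Paths in $K\rtimes\mathbb Z$

Write the elements of $G$ as pairs, with $(k,e)(k',e')=(k+T^ek',e+e')$. Given a finite generating set $S=S^{-1}$, choose $s\in S$ with the largest second coordinate $z$. Then $z\ge1$. Put $h(k,e)=e/z$. Since $K$ is abelian, every $a\in K$ fits the setting of Section 2, and $g_n=T^{zn}a+T^{-zn}a$.

Multiplying out the edge labels of a path of length $\ell\le5n$ from $1$ to $g_n$ gives
$$T^{zn}a+T^{-zn}a=\sum_{i=1}^{\ell}T^{e_i}k_i. \tag{3}$$
Here the $i$-th edge starts at height $e_i/z$, and $k_i$ belongs to the finite set $Y$ of first coordinates of elements of $S$. So (R) holds if we can choose $a$ so that (3) forces
$$\max_i e_i\ge zn-O(\log n),\qquad \min_i e_i\le-zn+O(\log n). \tag{4}$$
Throughout, implied constants are independent of $n$ and of the path.

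### Warshall's hypothesis

Let $A=-A\subseteq K$ contain $0$. A *letter* is a symbol $T^ix$ with $i\in\mathbb Z$ and $x\in A\setminus\{0\}$. A *generalized $t$-word* $w$ is a formal integer combination of letters. It represents an element of $K$. Its length $\ell(w)$ counts letters with multiplicity, and $I_{\max}(w)$ and $I_{\min}(w)$ are its largest and smallest exponents. If $w_i$ is the part of $w$ with exponent $i$, put
$$\|w\|_p=\sum_i\max(\ell(w_i)-p,0).$$

A *$t$-word* is a sum of letters with distinct exponents. It is *minimal* if no proper subsum represents the same element. The set $A$ is *$t$-generating* if $t$-words represent all elements of $K$.

Such a set is *strongly $t$-logarithmic* if for all integers $p\ge1$ and $q\ge0$ there are constants $C_1,C_2$ with the following property. Let $w$ be a nonempty generalized $t$-word. Let $u$ be a minimal $t$-word representing the same element, with length within $q$ of the least possible. Then $I_{\max}(u)-I_{\max}(w)$ and $I_{\min}(w)-I_{\min}(u)$ are both less than $C_1\log(\|w\|_p+1)+C_2$.

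We need only $p=q=1$. Since $\|w\|_1\le\ell(w)$ and $\ell(w)\geq1$, this case gives a constant $C>0$ such that
$$I_{\max}(u)-I_{\max}(w)\le C\log(\ell(w)+1),\qquad I_{\min}(w)-I_{\min}(u)\le C\log(\ell(w)+1). \tag{5}$$

### The proof

A $t$-word with one or two letters that represents a nonzero element is minimal, and its length is within $1$ of the least possible. It may therefore serve as $u$ in (5).

Choose $a\in A\setminus\{0\}$. If $g_n=0$ in $K$, then (5) with $u=T^{zn}a$ and $w=T^{-zn}(-a)$ gives $2zn\le C\log2$. So $g_n\neq0$ for large $n$, and we may take $u=T^{zn}a+T^{-zn}a$.

Fix a $t$-word for each element of $Y$, and substitute these words into the right side of (3). The result is a generalized $t$-word $w$ representing $g_n$, with
$$\ell(w)=O(n),\qquad I_{\max}(w)\le\max_ie_i+O(1),\qquad I_{\min}(w)\ge\min_ie_i-O(1).$$
Now (5) gives (4), and Proposition 2 proves Theorem A. ∎

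**Remark.** Proposition 2 also gives [W2, Theorem 4]. There $G=K\rtimes\mathbb Z^l$ with $K\neq0$. One is given a nonzero homomorphism $\beta\colon\mathbb Z^l\to\mathbb R$ and even functions $I_\pm\colon K\setminus\{0\}\to\mathbb R$, extended by $I_\pm(0)=-\infty$, such that
$$I_\pm(T^ek)=I_\pm(k)\pm\beta(e),\qquad I_\pm(k+k')\le\max(I_\pm(k),I_\pm(k'))+O(1).$$
Choose $s\in S$ whose second coordinate $z$ maximizes $\beta$, and put $h(k,e)=\beta(e)/\beta(z)$. Equation (3) expresses $T^{\pm zn}a$ as a sum of at most $5n+1$ terms. Adding these in pairs takes $O(\log n)$ rounds, so $n\beta(z)\le\max_i(\pm\beta(e_i))+O(\log n)$. This is (R).

## 4. Proof of Theorem B

Regard $K$ as a module over $R=\mathbb Z[x,x^{-1}]$, with $x$ acting as $T$. It is generated by the finite set $Y$.

**Lemma 3.** *In either case of Theorem B there are a field $F$, an element $\lambda\in F^\times$, a nonzero additive map $\chi\colon K\to F$ with $\chi(Tk)=\lambda\chi(k)$, and absolute values $|\cdot|_+$ and $|\cdot|_-$ on $F$ with $|\lambda|_+>1>|\lambda|_-$.*

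*Proof.* We first find $F$, $\lambda$ and $\chi$ such that $\lambda$ generates $F$ as a field and is not a root of unity.

In case (1), let $\lambda$ be any eigenvalue of $T$ and let $F=\mathbb Q(\lambda)$. Take for $\chi$ an eigenvector of the transpose of $T$ on the dual of $K\otimes F$.

In case (2), no product of polynomials $x^q-1$ with $q\geq1$ annihilates $K$. Otherwise $(T^q-1)^cK=0$ for some $q,c\geq1$, and the finite-index subgroup $K\rtimes\langle t^q\rangle$ would be nilpotent. Hence some prime ideal $\mathfrak p\supseteq\operatorname{Ann}K$ contains no $x^q-1$. Let $F$ be the fraction field of $R/\mathfrak p$, and let $\lambda$ be the image of $x$. As $K$ is finitely generated, $K_{\mathfrak p}\neq0$, so $K\otimes_RF\ne0$ by Nakayama's lemma. Any nonzero linear functional on this vector space gives $\chi$.

Next we find an absolute value with $|\lambda|_+>1$. If $\lambda$ is transcendental over the prime field, use $|f(\lambda)/g(\lambda)|_+=2^{\deg f-\deg g}$. Otherwise $F$ is a number field, because $\lambda$ is not a root of unity. If $\lambda$ is not an algebraic integer, use the absolute value at a prime in its denominator. If it is an algebraic integer, use a complex embedding. A suitable one exists by Kronecker's theorem [K]: a nonzero algebraic integer whose conjugates all have modulus at most $1$ is a root of unity.

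The same argument applied to $\lambda^{-1}$ gives $|\cdot|_-$. ∎

*Proof of Theorem B.* Choose any $a\in K$ with $\chi(a)\ne0$. Applying $\chi$ and the triangle inequality to (3) gives
$$|\chi(a)|_+\bigl(|\lambda|_+^{zn}-1\bigr)\le 5n\,|\lambda|_+^{\max_ie_i}\,\max_{k\in Y}|\chi(k)|_+.$$
Taking logarithms gives the first half of (4). Using $|\cdot|_-$ gives the second half in the same way. So (R) holds, and Proposition 2 applies. ∎

## 5. Unbounded depth

This section is not needed for Theorems A and B. It uses the idea of Warshall's Fuzz Lemma [W0], again with a sublinear error.

**Lemma 4.** *Let $A=-A\ni0$ be a finite set generating the module $K$, and let $S$ consist of the elements of $A\cup tA$ and their inverses. Suppose that (R) holds with $s=t$ and some $a\in A$. Suppose also:*

> **(U)** *For large $m$, every sum of at most $m$ terms $T^iy$, with $|i|\le m$ and $y\in A$, equals $\sum_{|i|<2m}T^ia_i$ for some $a_i\in A$.*

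*Then $G$ has unbounded depth with respect to $S$.*

*Proof.* Let $m$ be large and put $n=2m$. A product of at most $m$ generators has the form $(k,e)$, where $|e|\le m$ and $k$ is a sum as in (U). Hence every element within distance $m$ of $g_n$ has the form $\bigl(\sum_{|i|\le n}T^ia_i,\,e\bigr)$, with all $a_i\in A$ and $a_{\pm n}=a$. In $G$ this element equals both
$$t^{-n}a_{-n}(ta_{-n+1})\cdots(ta_n)\,t^{e-n}\quad\text{and}\quad t^{n}(a_nt^{-1})\cdots(a_{-n+1}t^{-1})\,a_{-n}\,t^{e+n}.$$
These words have lengths at most $4n+1-e$ and $4n+1+e$. So every element within distance $m$ of $g_n$ has length at most $4n+1$.

By (2), $|g_n|\ge4n-o(m)$. Suppose all depths are at most $D$. Starting at $g_n$, we can make $\lfloor m/D\rfloor$ jumps of size at most $D$, each increasing word length. We end within distance $m$ of $g_n$, at an element of length at least $4n-o(m)+\lfloor m/D\rfloor$. For large $m$ this exceeds $4n+1$, a contradiction. ∎

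*Proof of Theorem C.* Suppose first that $A$ is strongly $t$-logarithmic. Section 3 proved (R) for every nonzero $a\in A$. For (U), we may assume that the given sum $w$ represents a nonzero element. Let $u$ be a shortest $t$-word for that element. By (5), the exponents of $u$ have absolute value at most $m+C\log(m+1)$, which is less than $2m$ for large $m$. So Lemma 4 applies.

Now assume the hypothesis of Theorem B(1). We use a carrying rule of the kind known from numeration systems [FPS]. For the rest of the proof, $\|\cdot\|_1$ and $\|\cdot\|_\infty$ denote the usual norms on the coefficients of a Laurent series.

Let $P\in\mathbb Z[x]$ be the characteristic polynomial of $T$ with denominators cleared. It annihilates $K$ and has no zero on the unit circle. The Laurent series of $1/P$ on that circle therefore has real, absolutely summable coefficients. Approximating it, we find $P^*\in\mathbb Q[x,x^{-1}]$ with $\|1-PP^*\|_1\le\frac12$. Choose an integer $b\ge1$ with $bP^*\in R$, and put $Q=b(1-PP^*)\in R$. Then
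$$Q(T)=b\ \text{ on }K,\qquad \|Q\|_1\le b/2.$$

Given $f\in R$, write $f=bf_1+f_0$ by dividing each coefficient by $b$ and rounding the quotient towards zero. A *carry* replaces $f$ by $Qf_1+f_0$. It preserves $f(T)$ and extends the range of exponents by a bounded amount. Moreover,
$$\|Qf_1+f_0\|_\infty\le\tfrac12\|f\|_\infty+b.$$
After $c$ carries, the coefficients have absolute value at most $2^{-c}\|f\|_\infty+2b$. Being integers, they have absolute value at most $2b$ once $2^c>\|f\|_\infty$.

Let $X$ be a finite set generating the module $K$, and put
$$A=\Bigl\{\sum_{y\in X}c_yy:\ c_y\in\mathbb Z,\ |c_y|\le2b\Bigr\}.$$
A sum as in (U) equals $\sum_{y\in X}f_y(T)y$, where each $f_y$ has exponents in $[-m,m]$ and $\|f_y\|_\infty\le2bm$. After $O(\log m)$ carries, all coefficients lie in $[-2b,2b]$ and all exponents have absolute value at most $m+O(\log m)$. This proves (U).

Finally, the map $\chi$ of Lemma 3 is nonzero on some $a\in X\subseteq A$, and Section 4 proved (R) for every such $a$. Lemma 4 completes the proof. ∎
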